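\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\,\mathrm{d}}

\begin{document}

\title[Vanishing of conductive transmission eigenfunctions]
{On the vanishing of conductive transmission eigenfunctions
at corners and edges: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the behaviour of conductive transmission
eigenfunctions at corners and edges. Diao, Cao and Liu showed that they
vanish at such a point if the conductive parameter does not, under
several regularity hypotheses which include a quantitative
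approximation by Herglotz waves. We give a short and elementary proof
of their theorem. It consists in testing Green's identity with a
rational function whose pole approaches the vertex from outside the
domain. In two dimensions the proof needs none of the additional
hypotheses on the eigenfunctions, so that every $H^1$ eigenfunction
vanishes in the mean at the corner, whether convex or reentrant. In
three dimensions the Herglotz hypothesis is the only one retained, and
it serves only to show that the eigenfunction is continuous.
\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded Lipschitz domain $\Omega\subset\R^n$, where $n=2$ or $3$,
a wave number $k>0$, and complex-valued coefficients
$V\in L^\infty(\Omega)$ and $\eta\in L^\infty(\partial\Omega)$. Write
$q=1+V$, and let $\nu$ be the outward unit normal. A pair of
\emph{conductive transmission eigenfunctions} is a nonzero solution
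$(v,w)\in H^1(\Omega)\times H^1(\Omega)$ of
\begin{equation}\label{eq:eig}
\begin{cases}
\Delta w+k^2qw=0 & \text{in }\Omega,\\
\Delta v+k^2v=0 & \text{in }\Omega,\\
w=v,\quad \partial_\nu w=\partial_\nu v+\eta v & \text{on }\partial\Omega.
\end{cases}
\end{equation}
The problem comes from scattering by a body with a thin, highly
conducting coating; see \cite{BHK} for its spectral theory. For
$\eta\equiv0$ it is the interior transmission problem, which is
surveyed in \cite{CV}. In that case the special role of corners was
discovered by Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS}, and
the vanishing of eigenfunctions at corners by Bl{\aa}sten and Liu
\cite{BL}; see also \cite{B,EH}.

The main result of Diao, Cao and Liu \cite[Theorem 2.1]{DCL} concerns a
planar corner with vertex $x_c$ and opening angle different from $\pi$,
near which $\eta$ is H\"older continuous with $\eta(x_c)\ne0$. It
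states that
\begin{equation}\label{eq:vanish}
\lim_{\rho\to+0}\frac{1}{|B_\rho(x_c)\cap\Omega|}
\int_{B_\rho(x_c)\cap\Omega}|v|\rmd x=0,
\end{equation}
provided that three further hypotheses hold near $x_c$:
\begin{itemize}
\item[(H1)] $qw$ is H\"older continuous;
\item[(H2)] $v-w$ belongs to $H^2$ on an annular sector around $x_c$;
\item[(H3)] there are Herglotz waves
$v_j(x)=\int_{\mathbb S^{n-1}}e^{ik\xi\cdot x}g_j(\xi)\rmd\sigma(\xi)$
such that
\begin{equation}\label{eq:herg}
\|v-v_j\|_{H^1}\le Cj^{-a},\qquad
\|g_j\|_{L^2(\mathbb S^{n-1})}\le Cj^{b},\qquad j=1,2,\dots,
\end{equation}
with exponents $0<b<1<a$.
\end{itemize}
Its three-dimensional counterpart \cite[Theorem 3.1]{DCL} gives
\eqref{eq:vanish} at the points of a straight edge. There $v-w$ is
assumed to be $H^2$ up to the edge, $\eta$ is independent of the
variable along the edge, and the exponents satisfy $a>1$ and
$1<b<1+\alpha$, where $\alpha\in(0,1)$ is the H\"older index of $qw$
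and $\eta$.

The proofs in \cite{DCL} combine a complex geometrical optics (CGO)
solution from \cite{B} with the expansion of $v_j$ in Bessel functions.
They estimate the resulting series term by term, couple the CGO
parameter to $j$, and finally interchange the limits in $j$ and $\rho$.
Along the same lines, Deng, Duan and Liu \cite{DDL} removed (H2) in the
plane and allowed any $b<a$. Diao, Fei and Liu \cite{DFL} removed (H1)
for convex corners and $q\in H^2$, by means of CGO solutions for
$\Delta+k^2q$. Both papers assume either a Herglotz approximation or
the H\"older continuity of $v$.

In this paper we prove both theorems of \cite{DCL} without CGO
solutions or series expansions. We use two observations. First, the
harmonic function $\rho/(x_1+ix_2+\rho)^2$ acts as a multiple of the
Dirac mass on the boundary of a sector as $\rho\to+0$, while it tends
weakly to zero in $L^2$ of the sector. Second, an $H^1$ function of two
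variables is close to a constant at every small scale. Green's identity
then forces this constant to tend to zero. Hypotheses (H1)--(H3) play
no part, and to our knowledge the resulting Theorem~\ref{thm:2d} is the
first to give \eqref{eq:vanish} for arbitrary $H^1$ eigenfunctions. In
three dimensions the second observation fails. We replace it by the
fact that \eqref{eq:herg} with $b<2a$ makes $v$ continuous.

Several ingredients are borrowed. Testing Green's identity with
harmonic functions that concentrate at the vertex, and integrating out
the variable along an edge, follow \cite{B,DCL}; a recent use of the
first device is \cite{RX}. Letting a pole approach the boundary from
outside is the method of singular solutions of Isakov \cite{I} and
Alessandrini \cite{A}. Lemma~\ref{lem:osc} is a weighted form of the
classical fact that planar $H^1$ functions have vanishing mean
oscillation \cite{BN}. Lemma~\ref{lem:cont} is the dyadic argument of
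Bernstein's inverse approximation theorem \cite[Chapter 7]{DL}; for
another link between Herglotz approximation and H\"older regularity,
see \cite{LT}. No result of these works is used below. We need only the
trace theorem, the density of smooth functions and the Sobolev
embedding on bounded Lipschitz domains.

Section~\ref{sec:2} treats planar corners, and Section~\ref{sec:3}
treats edges in $\R^3$.

\section{Vanishing at a corner: the two-dimensional case}\label{sec:2}

We begin with Green's identity, which holds in either dimension. Put
$u=w-v\in H^1_0(\Omega)$ and $f=\Delta u=k^2(v-qw)\in L^2(\Omega)$. By
the definition of the weak normal derivative, the condition
$\partial_\nu u=\eta v$ says that
$\int_{\partial\Omega}\eta v\varphi\rmd\sigma
=\int_\Omega(f\varphi+\nabla u\cdot\nabla\varphi)\rmd x$ for smooth
$\varphi$. Since $u$ has zero trace, this becomes
\begin{equation}\label{eq:green}
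\int_{\partial\Omega}\eta v\varphi\rmd\sigma
=\int_\Omega(f\varphi-u\Delta\varphi)\rmd x,
\qquad \varphi\in C_c^\infty(\R^n).
\end{equation}

Now identify $x\in\R^2$ with $z=x_1+ix_2=re^{i\theta}$. After a rigid
motion, a sector of opening angle $2\beta\in(0,2\pi)$ takes the form
$W=\{re^{i\theta}: r>0,\ |\theta|<\beta\}$. With $B_h=B_h(0)$, set
\[
S_h=W\cap B_h,\qquad \Gamma_h=\partial W\cap B_h .
\]
Fix $\chi\in C_c^\infty(B_h)$ with $\chi=1$ on $B_{h/2}$, and for
$0<\rho<h$ define
\[
\varphi_\rho(x)=\chi(x)\,\frac{\rho}{(z+\rho)^2},\qquad
K_\rho(r)=\frac{\rho}{(r+\rho)^2}.
\]
Constants $C$ are independent of $\rho$. From
$|z+\rho|^2=(r+\rho)^2\cos^2\frac\theta2+(r-\rho)^2\sin^2\frac\theta2$
we get $|z+\rho|\ge(r+\rho)\cos\frac\beta2$ on $\overline W$. As
$(z+\rho)^{-2}$ is harmonic there, $\Delta\varphi_\rho$ vanishes on
$S_{h/2}$, and hence
\begin{equation}\label{eq:bounds}
|\varphi_\rho|\le CK_\rho,\qquad |\Delta\varphi_\rho|\le C\rho
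\qquad\text{on }\overline{S_h}.
\end{equation}

\begin{lemma}\label{lem:test}
The following limits hold as $\rho\to+0$.
\begin{itemize}
\item[(i)] If $F\in L^2(S_h)$, then $\int_{S_h}|F|K_\rho\rmd x\to0$.
\item[(ii)] If $g\in L^1(\Gamma_h)$ and $F,U\in L^2(S_h)$ satisfy
\begin{equation}\label{eq:local}
\int_{\Gamma_h}g\varphi\rmd\sigma=\int_{S_h}(F\varphi-U\Delta\varphi)\rmd x
\qquad\text{for all }\varphi\in C_c^\infty(B_h),
\end{equation}
then $\int_{\Gamma_h}g\varphi_\rho\rmd\sigma\to0$.
\item[(iii)] If $g$ is bounded on $\Gamma_h$ and continuous at $0$,
then $\int_{\Gamma_h}g\varphi_\rho\rmd\sigma\to2g(0)\cos\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By scaling, $\|K_\rho\|_{L^2(\R^2)}=\|K_1\|_{L^2(\R^2)}<\infty$.
For $0<\delta<h$ the integral is therefore at most
$C\|F\|_{L^2(S_\delta)}+\rho\delta^{-2}\|F\|_{L^1(S_h)}$. Let
$\rho\to+0$ and then $\delta\to+0$.

(ii) The pole $-\rho$ lies outside $\overline W$, so after cutting off
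$\varphi_\rho$ near the pole we may use it in \eqref{eq:local}. The
right-hand side tends to zero by \eqref{eq:bounds} and (i).

(iii) Substituting $r=\rho t$, we have by dominated convergence
\[
\int_{\Gamma_h}g\varphi_\rho\rmd\sigma
=\sum_\pm\int_0^{h/\rho}
\frac{(\chi g)(\rho te^{\pm i\beta})}{(1+te^{\pm i\beta})^2}\rmd t
\longrightarrow
g(0)\sum_\pm\int_0^\infty\frac{\mathrm{d}t}{(1+te^{\pm i\beta})^2}
=g(0)\sum_\pm e^{\mp i\beta}.\qedhere
\]
\end{proof}

The next lemma compares an $H^1$ function with its mean over the arc
$r=\rho$.

\begin{lemma}\label{lem:osc}
Let $v\in H^1(S_h)$ and
$m(\rho)=\frac1{2\beta}\int_{-\beta}^{\beta}v(\rho e^{i\theta})\rmd\theta$.
Then
\begin{equation}\label{eq:osc}
\int_{\Gamma_h}|v-m(\rho)|K_\rho\rmd\sigma
+\frac1{\rho^2}\int_{S_\rho}|v-m(\rho)|\rmd x
\le C\int_{S_h}|\nabla v|K_\rho\rmd x ,
\end{equation}
where $C$ depends only on $\beta$. In particular, the left-hand side
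tends to zero as $\rho\to+0$.
\end{lemma}

\begin{proof}
For fixed $\rho$, both sides are continuous in $v\in H^1(S_h)$ by the
trace theorem, so we may assume $v\in C^1(\overline{S_h})$. Let
$G(r)=\int_{-\beta}^\beta|\nabla v(re^{i\theta})|\,r\rmd\theta$. Then
\[
|v(re^{i\theta})-m(r)|\le G(r),\qquad 2\beta r|m'(r)|\le G(r).
\]
The integrals of $K_\rho$ over $(0,t)$ and $(t,\infty)$ are
$t/(t+\rho)$ and $\rho/(t+\rho)$. Writing
$m(r)-m(\rho)=\int_\rho^r m'(t)\rmd t$ and using Fubini's theorem, we find
\[
\int_0^h|m(r)-m(\rho)|K_\rho(r)\rmd r
\le\int_0^h|m'(t)|\frac{\min(t,\rho)}{t+\rho}\rmd t
\le2\int_0^h t|m'(t)|K_\rho(t)\rmd t .
\]
Hence, for every $\theta\in[-\beta,\beta]$,
\[
\int_0^h|v(re^{i\theta})-m(\rho)|K_\rho(r)\rmd r
\le\Big(1+\frac1\beta\Big)\int_0^hGK_\rho\rmd r
=\Big(1+\frac1\beta\Big)\int_{S_h}|\nabla v|K_\rho\rmd x .
\]
Taking $\theta=\pm\beta$ bounds the first term in \eqref{eq:osc}.
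Integrating in $\theta$ bounds the second, because
$r/\rho^2\le4K_\rho(r)$ for $r<\rho$. The last assertion follows from
Lemma~\ref{lem:test}(i) with $F=|\nabla v|$.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:2d}
Let $v,w\in H^1(\Omega)$ solve \eqref{eq:eig} in $\Omega\subset\R^2$,
and suppose that $\Omega\cap B_h=S_h$ for some $h>0$. Assume that
\begin{itemize}
\item[(a)] $\eta$ is continuous at the vertex $0$, and $\eta(0)\ne0$;
\item[(b)] the opening angle $2\beta$ is different from $\pi$.
\end{itemize}
Then
\[
\lim_{\rho\to+0}\frac1{|S_\rho|}\int_{S_\rho}|v|\rmd x
=\lim_{\rho\to+0}\frac1{|S_\rho|}\int_{S_\rho}|w|\rmd x=0 .
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{DCL}, with (H1)--(H3) deleted. Like
that theorem, it is local. The proof uses \eqref{eq:green} only for
$\varphi\in C_c^\infty(B_h)$, so the equations need only hold in $S_h$
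and the transmission conditions on $\Gamma_h$. Condition (b) cannot be
dropped from the local statement: for $W=\{x_1>0\}$, $V=0$ and constant
$\eta$, take $v=e^{ikx_2}$ and $w=(1-\eta x_1)e^{ikx_2}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
With $m(\rho)$ as in Lemma~\ref{lem:osc}, write
\[
m(\rho)\int_{\Gamma_h}\eta\varphi_\rho\rmd\sigma
=\int_{\Gamma_h}\eta v\varphi_\rho\rmd\sigma
-\int_{\Gamma_h}\eta\,\big(v-m(\rho)\big)\varphi_\rho\rmd\sigma ,
\]
and let $\rho\to+0$. The first term on the right tends to zero by
\eqref{eq:green} and Lemma~\ref{lem:test}(ii). The second tends to zero
by \eqref{eq:bounds} and Lemma~\ref{lem:osc}. By
Lemma~\ref{lem:test}(iii), the integral on the left tends to
$2\eta(0)\cos\beta$, which is nonzero by (a) and (b). Thus
$m(\rho)\to0$. Since $|S_\rho|=\beta\rho^2$, Lemma~\ref{lem:osc} gives
\[
\frac1{|S_\rho|}\int_{S_\rho}|v|\rmd x
\le|m(\rho)|+\frac1{\beta\rho^2}\int_{S_\rho}|v-m(\rho)|\rmd x
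\longrightarrow0 .
\]
The same argument applies to $w$, which lies in $H^1(S_h)$ and has the
same trace on $\Gamma_h$.
\end{proof}

\section{Vanishing along an edge: the three-dimensional case}\label{sec:3}

Write $x=(x',x_3)$ with $x'\in\R^2$. We keep the planar sets $B_h$,
$S_h$ and $\Gamma_h$ of Section~\ref{sec:2}, and for $M>0$ we put
$I=(-M,M)$ and $D=S_h\times I$. The edge of $D$ is $\{0\}\times I$. We
first show that the Herglotz hypothesis implies continuity.

\begin{lemma}\label{lem:cont}
Suppose that $v\in H^1(D)$ satisfies \eqref{eq:herg} in the norm of
$H^1(D)$, with $0<b<2a$. Then $v$ has a representative that is
continuous on $\overline D$.
\end{lemma}

\begin{proof}
Let $d=v_{2j}-v_j$. The Sobolev embedding gives
$\|d\|_{L^6(D)}\le Cj^{-a}$, and differentiation under the integral
sign gives $\sup_{\R^3}|\nabla d|\le Cj^b$. For $x\in\overline D$ and
$0<t\le1$, the set $E=\{y\in D:|y-x|<t\}$ has volume at least $ct^3$
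with $c=c(D)>0$, because $D$ is a Lipschitz domain. Averaging the
inequality $|d(x)|\le|d(y)|+Ctj^b$ over $y\in E$ and using H\"older's
inequality, we obtain
\[
|d(x)|\le C\big(t^{-1/2}j^{-a}+tj^b\big).
\]
The choice $t=j^{-2(a+b)/3}$ yields
$\sup_{\overline D}|v_{2j}-v_j|\le Cj^{-(2a-b)/3}$, which is summable
over $j=1,2,4,8,\dots$. So $v_{2^\ell}$ converges uniformly on
$\overline D$, and its limit is $v$.
\end{proof}

\begin{theorem}\label{thm:3d}
Let $v,w\in H^1(\Omega)$ solve \eqref{eq:eig} in $\Omega\subset\R^3$,
and suppose that $\Omega\cap(B_h\times I)=D$. Let $x_c$ be any point of
the edge $\{0\}\times I$. Assume that
\begin{itemize}
\item[(a)] $v$ satisfies \eqref{eq:herg} in $H^1(D)$ with $0<b<2a$, or,
more generally, $v$ is continuous on $\overline D$;
\item[(b)] $\eta$ is continuous on $\Gamma_h\times I$, and
$\eta(x_c)\ne0$;
\item[(c)] the opening angle $2\beta$ is different from $\pi$.
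\end{itemize}
Then $v(x_c)=0$, and \eqref{eq:vanish} holds.
\end{theorem}

\begin{remark}
The exponents in \cite[Theorem 3.1]{DCL} satisfy $b<2<2a$, so that
theorem is a special case. Its assumptions on $qw$ and $v-w$ are not
needed, and $\eta$ may depend on $x_3$. The proof is again local. In
contrast with the planar case, we do not know whether (a) can be
omitted.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:3d}]
By Lemma~\ref{lem:cont}, $v$ is continuous on $\overline D$. For
$\psi\in C_c^\infty(I)$, set
$\mathcal R_\psi F(x')=\int_I\psi(x_3)F(x',x_3)\rmd x_3$. By the
Cauchy--Schwarz inequality, $\mathcal R_\psi$ maps $L^2(D)$ into
$L^2(S_h)$. Using the test functions $\varphi(x')\psi(x_3)$ in
\eqref{eq:green}, with $\varphi\in C_c^\infty(B_h)$, we obtain
\eqref{eq:local} with
\[
g=\mathcal R_\psi(\eta v),\qquad
F=\mathcal R_\psi f-\mathcal R_{\psi''}u,\qquad
U=\mathcal R_\psi u .
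\]
Here $g$ is bounded and continuous on $\Gamma_h$. Parts (ii) and (iii)
of Lemma~\ref{lem:test} therefore give $2g(0)\cos\beta=0$, and by (c),
\[
\int_I\psi(x_3)\,\eta(0,x_3)\,v(0,x_3)\rmd x_3=0 .
\]
As $\psi$ is arbitrary, the continuous function $\eta v$ vanishes along
the edge. Hence $v(x_c)=0$ by (b), and \eqref{eq:vanish} follows from
the continuity of $v$.
\end{proof}

\end{document}
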